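\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\C}{\mathcal C}

\title{The Maximum Number of Odd Cycles in Graphs\\ with a Forbidden Longer Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cycles of length $m$ can an $n$-vertex graph have if it has no cycle of length $\ell$? Gishboliner and Shapira found the order of magnitude for all $m\ge4$. The exact answer was recently obtained for even $m<\ell$ with $\ell$ even, but for odd $m<\ell$ the leading constant was open. We determine the exact answer and the unique extremal graph for every odd $m\ge5$, every $\ell\ge m+2$ and all large $n$. The main ingredient is a sharp bound on the number of spanning Berge paths in a set system whose Berge cycles span few elements.

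The condition $\ell\ge m+2$ cannot be relaxed. For $\ell=m+1$ we give a different construction, which is optimal up to a factor $O(m^2)$, and asymptotically optimal for $m=5$.
\end{abstract}

\section{Introduction}

\subsection{Background and the Main Result}

For graphs $T$ and $F$, let $\ex(n,T,F)$ be the largest number of unlabeled copies of $T$ in an $F$-free graph on $n$ vertices. Alon and Shikhelman \cite{AS} began the systematic study of this function, and the case of two cycles is among its most studied instances. Counting triangles is closely tied to the Tur\'an problem for even cycles; see \cite{BG,GS}. For all longer cycles the order of magnitude was found by Gishboliner and Shapira \cite{GS}. In particular, they proved that
\begin{equation}\label{eq:GS}
\ex(n,C_m,C_\ell)=\Theta_m\big(\ell^{\lceil m/2\rceil}n^{\lfloor m/2\rfloor}\big)
\end{equation}
for distinct $m\ge4$ and even $\ell\ge6$, and also for odd $m,\ell$ with $5\le m<\ell$. The order in $n$ for two even cycles was obtained independently by Gerbner, Gy\H{o}ri, Methuku and Vizer \cite{GGMV}.

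When $m<\ell$ there is a natural candidate for the extremal graph. Put $t=\lfloor(\ell-1)/2\rfloor$. Let $G_{n,\ell}$ be the join of $K_t$ and an independent set of size $n-t$, with one edge added inside the independent set if $\ell$ is even. This graph has no cycle of length $\ell$ or more. For even $m$ and $\ell$, Liu and Wu \cite{LW} proved that it is asymptotically optimal. Han and Chen \cite{HC} then proved that it is the unique extremal graph for large $n$, extending special cases from \cite{GHL,CD}. For odd $m$, its optimality was known under the much stronger assumption that \emph{all} cycles of length at least $\ell$ are forbidden. That statement was conjectured by Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao \cite{ZGH} and proved by Zhao and Wang \cite{ZW}. With a single forbidden length, to our knowledge, the constant in \eqref{eq:GS} was not known for any odd $m\ge5$.

Our main result gives the exact value. We write $\#C_m(G)$ for the number of $m$-cycles in $G$, and $(x)_j=x(x-1)\cdots(x-j+1)$.

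\begin{theorem}\label{thm:main}
Let $k\ge2$, $\ell\ge2k+3$ and $t=\lfloor(\ell-1)/2\rfloor$. For all sufficiently large $n$,
$$\ex(n,C_{2k+1},C_\ell)=\#C_{2k+1}(G_{n,\ell})=\tfrac12(t)_{k+1}\,n^k+O_{k,\ell}(n^{k-1}),$$
and $G_{n,\ell}$ is the only extremal graph.
\end{theorem}

For example, for large $n$,
$$\ex(n,C_5,C_7)=3(n-3)(n-4)\qquad\text{and}\qquad \ex(n,C_5,C_8)=3(n-1)(n-4).$$
Theorem \ref{thm:main} contains the theorem of \cite{ZW} for odd cycles. Together with \cite{HC}, it replaces \eqref{eq:GS} by an exact formula whenever $m<\ell$, except when $m$ is odd and $\ell=m+1$.

\subsection{Consecutive Lengths}

The exception is a real one. The graph $G_{n,2k+2}$ has only $O(n^{k-1})$ cycles of length $2k+1$, so a different construction is needed.

\begin{theorem}\label{thm:consec}
For every $k\ge2$,
$$\Big(\frac{(k-1)!}{4}-o(1)\Big)n^k\le \ex(n,C_{2k+1},C_{2k+2})\le\Big(\frac{k\cdot k!}{2}+o(1)\Big)n^k .$$
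Moreover, $\ex(n,C_5,C_6)=\big(\tfrac14+o(1)\big)n^2$.
\end{theorem}

We do not know whether the lower bound is tight for $k\ge3$. We also do not sharpen \eqref{eq:GS} for $m>\ell$.

\paragraph{Paper organization:}
In Section \ref{sec:shape} we show that almost every $(2k+1)$-cycle has $k$ non-consecutive vertices of linear degree. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. Its key step, Lemma \ref{lem:key}, is proved in Section \ref{sec:key}. Theorem \ref{thm:consec} is proved in Section \ref{sec:consec}.

Several steps have precedents. Zhao and Wang \cite{ZW} count paths through the sources of an orientation, and reduce to connectors of lengths two and three over a bounded set of vertices, as we do. Their orientation comes from the bound on the circumference, which we do not have. The insertion argument of Section \ref{sec:prelim} is the one used by Liu and Wu \cite{LW}, and our passage from stability to the exact result has the same outline as in \cite{HC}. Insertion suffices for even cycles, because there the neighbourhoods of alternate vertices form a Berge cycle. For odd cycles they form only a Berge path, and the new Lemma \ref{lem:key} is what handles this.

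\section{The Shape of a Typical Cycle}\label{sec:shape}

From now on $k\ge2$ and $\ell\ge2k+2$ are fixed, $m=2k+1$, $t=\lfloor(\ell-1)/2\rfloor$, and $G$ is a $C_\ell$-free graph on $n$ vertices. Implicit constants depend only on $k$ and $\ell$, unless a subscript says otherwise.

A family $\C$ of $m$-cycles is \emph{partite} if there is a partition $V(G)=V_0\cup\dots\cup V_{2k}$ such that each member of $\C$ has the form $v_0v_1\cdots v_{2k}$ with $v_i\in V_i$. Indices are taken modulo $m$. A random partition shows that every family of $m$-cycles has a partite subfamily containing at least an $m^{-m}$ fraction of its members. For $v\in V_0$ and $1\le i\le2k-1$, let $B_i(v)$ be the graph formed by the edges $v_iv_{i+1}$ of the members of $\C$ through $v$.

\begin{lemma}\label{lem:degenerate}
The graph $B_i(v)$ has no subgraph of minimum degree at least $\ell$. Hence it has an orientation in which all out-degrees are less than $\ell$.
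\end{lemma}

\begin{proof}
Suppose $B$ is a connected subgraph of minimum degree at least $\ell$. If $\ell$ is odd, then $B$ has a path of length $\ell-2k$ from $V_i$ to $V_{i+1}$. Its ends are joined to $v$ through $V_{i-1},\dots,V_1$ and through $V_{i+2},\dots,V_{2k}$. This gives a $C_\ell$.

If $\ell$ is even, we use the tree argument of \cite{BS,V}. By symmetry assume $i\le k$. For $1\le j\le i$, give each vertex of $V_j$ that lies on a member of $\C$ through $v$ a parent in $V_{j-1}$ on such a member. This defines a tree rooted at $v$. Let $w\in V_{i-r}$ be the lowest common ancestor of $V(B)\cap V_i$, so that $1\le r\le k<\ell/2$. Colour each vertex of $V(B)\cap V_i$ by the branch at $w$ containing it.

At least two colours occur and $B$ is connected, so some $z\in V_{i+1}$ has two neighbours $x,x'$ in $B$ of different colours. Greedily take a path in $B$ of length $\ell-2r-1$ that starts at $z$ and avoids $x,x'$. Its other end $x''\in V_i$ differs in colour from $x$, say. This path, the edge $xz$, and the tree paths from $x$ and $x''$ to $w$ form a $C_\ell$.
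\end{proof}

\begin{corollary}\label{cor:linear}
For every vertex $v$, only $O(n)$ edges lie on an $m$-cycle together with $v$.
\end{corollary}

\begin{proof}
For each such edge not containing $v$, fix one such cycle. In some partition with $v\in V_0$, a constant fraction of these edges belongs to $\bigcup_iB_i(v)$.
\end{proof}

We use the following theorem of Naor and Verstra\"ete \cite{NV}. A $C_{2j}$-free bipartite graph with sides of sizes $a\le n$ and $n$ has at most $(2j-3)\big((an)^{1/2+1/(2j)}+2n\big)$ edges if $j$ is odd, and at most $(2j-3)\big(n^{1/2}a^{1/2+1/j}+2n\big)$ edges if $j$ is even. These bounds are $O_j(a\sqrt n+n)$ for $j\ge2$, and $O_j(n^{4/3})$ for $j\ge3$.

\begin{lemma}\label{lem:shape}
Fix $0<\varepsilon<1$. All but $O(\varepsilon n^k)+o(n^k)$ of the $m$-cycles in $G$ contain $k$ pairwise non-consecutive vertices of degree at least $\varepsilon^2n$.
\end{lemma}

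\begin{proof}
It suffices to bound a partite family $\C$ of exceptional cycles. Let $G^*$ be the union of its members, and let $d(v)$ denote the degree in $G^*$. Put $2j=\ell$ if $\ell$ is even, and $2j=\ell-2k+1$ if $\ell$ is odd. Each $G^*[V_i,V_{i+1}]$ is $C_{2j}$-free. Indeed, for odd $\ell$, such a cycle and a member of $\C$ sharing an edge with it would give a $C_\ell$.

By \cite{NV} there is $c=O(1)$ with $\sum_{v\in X}d(v)\le c(|X|\sqrt n+n)$ for every set $X$. Setting $\Delta=2c\sqrt n$, we get
\begin{equation}\label{eq:high}
\sum_{v:\,d(v)>\Delta}d(v)\le2cn .
\end{equation}

Fix a vertex $v$, rotate the indices so that $v\in V_0$, and orient the graphs $B_i(v)$ as in Lemma \ref{lem:degenerate}. Each member of $\C$ through $v$ gives an orientation of the path $v_1\cdots v_{2k}$, which we call its \emph{pattern}. There are $O(1)$ patterns. In one of the two directions along this path, at most $k-1$ edges are traversed against their orientation. Choosing the vertices in that direction shows that
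\begin{equation}\label{eq:walk}
v\text{ lies on }O\big(d(v)M^{k-1}\big)\text{ members of }\C\text{ whose vertices all have degree at most }M .
\end{equation}
We split $\C$ according to the largest degree on the cycle.

\emph{Largest degree at least $\varepsilon n$.} By \eqref{eq:high}, only $O(1/\varepsilon)$ vertices $v$ have $d(v)\ge\varepsilon n$. Fix such a $v$ and a pattern. A \emph{source} is an index in $\{1,\dots,2k\}$ with no incoming edge. The vertices at the sources determine the cycle up to $O(1)$ choices, so a pattern with fewer than $k$ sources gives $O(n^{k-1})$ cycles.

Otherwise there are exactly $k$ sources, and successive sources differ by $2$ or $3$. Between two successive sources there is an index $g$ that is adjacent to one of them and reachable by a directed path from the other. It is the middle index if they differ by $2$, and the head of the middle edge if they differ by $3$. These $k-1$ vertices $v_g$ and $v$ are pairwise non-consecutive. As the cycle is exceptional, some $v_g$ has degree less than $\varepsilon^2n$. Choose last the source that is adjacent to $g$ in the above description. It has $O(\varepsilon^2n)$ options, so there are $O(\varepsilon^2n^k)$ cycles. Summing over $v$ gives $O(\varepsilon n^k)+o(n^k)$.

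\emph{Largest degree between $\Delta$ and $\varepsilon n$.} By \eqref{eq:high} and \eqref{eq:walk}, there are $O(\varepsilon n^k)$ such cycles.

\emph{Largest degree at most $\Delta$.} By \eqref{eq:walk}, there are $O(e(G^*)n^{(k-1)/2})$ such cycles. We have $e(G^*)=O(n^{3/2})$, and $e(G^*)=O(n^{4/3})$ if $j\ge3$. So the count is $o(n^k)$ unless $k=2$ and $\ell=7$, which we now assume.

Let $\C'$ be the family of these cycles. Call a pair in some $V_i\times V_{i+2}$ a \emph{diagonal} if it lies on a member of $\C'$. Fix $z\in V_2$. For each diagonal $(x,z)$ with $x\in V_0$, fix a member of $\C'$ through it, and let $\mu(x)$ be its vertex in $V_1$. Suppose $y\in V_1$ is adjacent to two such vertices $x,x'$, with $y\ne\mu(x')$. Replacing $x\mu(x)z$ by $xyx'\mu(x')z$ then gives a $C_7$. Hence $\sum_x(|N(x)\cap V_1|-1)\le n$, and only $O(n^{3/4})$ of these $x$ have more than $n^{1/4}$ neighbours in $V_1$. A vertex of $V_0$ with at most $n^{1/4}$ neighbours in $V_1$ forms at most $n^{1/4}\Delta$ diagonals with $V_2$. By symmetry, there are $O(n^{7/4})$ diagonals in all.

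We finish with an argument from \cite[Section 2]{GS}. Repeatedly delete from $\C'$ a cycle having a diagonal that lies on no other remaining cycle. This deletes $O(n^{7/4})$ cycles. Suppose that $v_0\cdots v_4$ survives. Call a set $\{i\}$ or $\{i,i+1\}$ \emph{movable} if replacing all the vertices at these indices by other vertices of the same parts can give another $5$-cycle. Two movable sets, one ending at $i$ and one starting at $i+1$, give a $C_7$: follow the first detour to $v_{i+1}$, step back to $v_i$, and follow the second detour.

The diagonal $(v_{i-1},v_{i+1})$ lies on a second cycle, so for each $i$ one of $\{i\}$, $\{i+2\}$, $\{i+3\}$, $\{i+2,i+3\}$ is movable. If no singleton is movable, then $\{1,2\}$ and $\{3,4\}$ are, a contradiction. So assume $\{0\}$ is movable. Then $\{1\},\{4\},\{1,2\},\{3,4\}$ are not. Taking $i=4$ and $i=1$ shows that $\{2\}$ and $\{3\}$ are movable, again a contradiction.
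\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\subsection{Preliminary Lemmas}\label{sec:prelim}

Let $S_1,\dots,S_k$ be finite sets, not necessarily distinct. Their \emph{incidence graph} has a vertex for each of the $k$ sets and for each element, and joins each set to its elements. A \emph{Berge cycle} is a cycle in this graph. Its \emph{base} is the set of elements on it, and its \emph{span} is the union of the sets on it. For a further set $R$, an \emph{$R$-route} is a path
$$S_{i_1}u_1S_{i_2}u_2\cdots S_{i_k}u_k$$
in the incidence graph with $i_1=1$ and $u_k\in R$. Note that a route visits all $k$ sets.

\begin{lemma}\label{lem:key}
Let $2\le k\le t-1$, and suppose that
\begin{enumerate}
\item[(i)] each $S_i$, and the span of each Berge cycle, has at most $t$ elements;
\item[(ii)] $|S_1|\le t-1$, and if a Berge cycle through $S_1$ has a span of size $t$, then its base contains $R$.
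\end{enumerate}
Then there are at most $\Lambda:=(k-1)!\,(t-1)_k$ $R$-routes. If there are exactly $\Lambda$, then $|S_1|=t-1$ or some $S_i$ has $t$ elements.
\end{lemma}

We also need a local form of the Erd\H{o}s--Gallai theorem.

\begin{lemma}[\cite{BBRS}]\label{lem:EG}
If $\rho(v)$ is the length of a longest path starting at $v$ in a graph $\Gamma$, then $2e(\Gamma)\le\sum_v\rho(v)$.
\end{lemma}

\noindent
Here is the short proof. Assume $\Gamma$ is connected, and let $\rho$ be the length of a longest path. If an end of this path has degree at most $\rho/2$, delete it and use induction. Otherwise Dirac's argument shows that $\Gamma$ has $\rho+1$ vertices, each of which starts a Hamilton path.

\medskip
We now set up the count. Deleting edges that lie on no $m$-cycle, we may assume that every edge lies on one. Then $G$ is $K_{2\ell,2\ell}$-free. For even $\ell$ this is clear. For odd $\ell$, we could take an $m$-cycle through an edge of the $K_{2\ell,2\ell}$ and replace that edge by a path of length $\ell-2k$. Consequently, given any $h$ vertices, only $O_h(1)$ vertices have $2\ell$ neighbours among them. So for fixed $h$ and large $n$, any $h$ vertices have total degree at most $2\ell n$.

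Fix $0<\delta<1$ and let $n$ be large. At most $h_0=\lceil2\ell/\delta^2\rceil$ vertices have degree at least $\delta^2n$. Put $K(h)=2\ell^34^h$ and $h_{i+1}=h_i+K(h_i)$, and list the vertices by non-increasing degree. For some $i<\lceil2\ell/\delta\rceil$, the vertices in positions $h_i+1,\dots,h_{i+1}$ have total degree at most $\delta n$. Let $H$ consist of the first $h=h_i$ vertices. For $y\notin H$ put $S(y)=N(y)\cap H$ and $s(y)=|S(y)|$, and write $S(Z)=\bigcup_{y\in Z}S(y)$.

The \emph{profile} of a path $x_1\cdots x_p$ in $G-H$, where $1\le p\le\ell$, is $(p,S(x_1),S(x_p))$. For each profile take a maximal family of disjoint paths with that profile. If it has fewer than $2\ell$ members, put their vertices into a set $D$. Then $|D|\le K(h)$, so $D$ has total degree at most $\delta n$. Let $V'=V(G)\setminus(H\cup D)$. By construction:
\begin{quote}
Every path in $G[V']$ on at most $\ell$ vertices has $2\ell$ disjoint \emph{copies}, that is, paths in $G-H$ with the same profile.
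\end{quote}
In particular $s(y)<2\ell$ for $y\in V'$.

Let $F$ be the graph on $H$ obtained by making $S(y)$ a clique for each $y\in V'$. We use two operations.

\emph{Lifting.} Take a path or cycle of $F$ with at most $\ell/2$ edges. Using copies of single vertices, we can subdivide each edge once to get a path or cycle of $G$. The new vertices lie outside $H$ and can avoid any $\ell$ given vertices.

\emph{Insertion.} Suppose a path or cycle of $F$ has a separate edge inside $S(y)$ for each $y\in Z$; we allow a doubled edge as a cycle. Any unused vertex of $S(Z)$ can be inserted into one of these edges, and the property is preserved. So we may add unused vertices of $S(Z)$ one at a time, in any order.

In the following definitions all $u_i$ lie in $H$, and all other vertices lie in $V'$. An $m$-cycle has \emph{type 1} if it has the form $u_0y_1u_1y_2\cdots y_ku_k$. It has \emph{type 2} if it has the form $xu_1y_2u_2\cdots y_ku_kx'$, and then $xx'$ is its \emph{outer edge}. Let $N_1$ and $N_2$ be the numbers of cycles of the two types.

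\begin{lemma}\label{lem:reduce}
$\#C_m(G)\le N_1+N_2+O(\delta n^k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shape} with $\varepsilon=\delta$, we need only count cycles with $k$ non-consecutive vertices in $H$. Removing these vertices leaves $k-1$ single vertices and one edge $xx'$. By Corollary \ref{cor:linear}, the edge has $O_h(n)$ options. So only $O_h(n^{k-1})$ of the cycles have a single vertex in $H\cup D$, or have both $x$ and $x'$ in $H\cup D$.

In the other cycles the single vertices lie in $V'$, and they determine the $k$ removed vertices up to $O(1)$ choices. Hence $O(\delta n^k)$ of these cycles have $x$ or $x'$ in $D$. All remaining cycles have type 1 or type 2.
\end{proof}

For a $k$-set $Z\subseteq V'$, $y\in Z$ and $u\in S(y)$, let $f(Z,y,u)$ count the type 1 cycles written with $u_0=u$, $y_1=y$ and $\{y_1,\dots,y_k\}=Z$. The sum of all these numbers is $2N_1$. Let $f(Y,xx')$ count the type 2 cycles with outer edge $xx'$ and $\{y_2,\dots,y_k\}=Y$.

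Call a $k$-set $Z\subseteq V(G)$ \emph{perfect} if $Z\subseteq V'$ and all the sets $S(y)$, $y\in Z$, equal one set that spans a $K_t$ in $G$. Suppose $t\ge k+1$. Counting the orderings of $Z\setminus\{y\}$ and the sequences $u_0,\dots,u_k$ gives:
\begin{equation}\label{eq:trivial}
\text{if }|S(Z)|\le t,\text{ then }\sum_{u\in S(y)}f(Z,y,u)\le(k-1)!\,(t)_{k+1}=t\Lambda,\text{ with equality only if $Z$ is perfect.}
\end{equation}

\begin{lemma}\label{lem:count}
Let $\ell\ge2k+3$, and let $I$ be the number of imperfect $k$-subsets of $V(G)$. Then $2(N_1+N_2)\le(t)_{k+1}n^k-I$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:count} for odd $\ell$}

Here $\ell=2t+1$. If $Z=\{y_1,\dots,y_k\}$ comes from a type 1 cycle, then $|S(Z)|\le t$. Otherwise insertion gives a path in $F$ from $u_0$ to $u_k$ on $t+1$ vertices, and its lift forms a $C_\ell$ with the edge $u_0u_k$.

For a $(k-1)$-set $Y\subseteq V'$ put
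$$\Phi(Y)=\frac12\sum_{y\in V'\setminus Y}\ \sum_{u\in S(y)}f(Y\cup\{y\},y,u)+\sum_{xx'}f(Y,xx'),$$
and put $\Phi(Y)=0$ for all other $(k-1)$-sets of vertices. Since $N_1+N_2=\sum_Y\Phi(Y)$, it suffices to prove that
\begin{equation}\label{eq:Phi}
2\Phi(Y)\le t\Lambda n-|\{y\notin Y: Y\cup\{y\}\text{ is imperfect}\}| .
\end{equation}
If no type 2 cycle is counted by $\Phi(Y)$, this follows from \eqref{eq:trivial}. Assume that one is. We show that then $2\Phi(Y)\le(t\Lambda-1)n$.

Let $s=|S(Y)|$. A \emph{$Y$-path} is a path $u_1y_2u_2\cdots y_ku_k$ with $\{y_2,\dots,y_k\}=Y$ and all $u_i\in H$. There are at most $\frac12(k-1)!\,(s)_k$ undirected $Y$-paths. By insertion and lifting, the ends of a $Y$-path are joined by paths of all even lengths from $2(k-1)$ to $2(s-1)$. The ends of some $Y$-path are also joined by a path of length $3$ through $V'$. Hence $k\le s\le t-1$.

Fix a $Y$-path $P$ with ends $b,c$. Let $A_b=N(b)\cap V'$, $A_c=N(c)\cap V'$, $A=A_b\cup A_c$ and $J=A_b\cap A_c$. For each $y\in A_b$, at most $t-k$ vertices $u$ make $byuc$ close $P$ into a type 1 cycle. The same holds with $b$ and $c$ exchanged. So $P$ contributes at most
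\begin{equation}\label{eq:contribution}
\tfrac12(t-k)(|A_b|+|A_c|)+e(b,c)
\end{equation}
to $\Phi(Y)$, where $e(b,c)$ is the number of adjacent ordered pairs in $A_b\times A_c$.

We claim that $e(b,c)\le2(t-s)|A|$; compare the bound on rooted paths of length three in \cite{ZW}. Put $p=2(t-s+1)$, and let $\Gamma$ be the graph on $A$ formed by the edges between $A_b$ and $A_c$. No $p$-vertex path of $\Gamma$ goes from $A_b$ to $A_c$, because $2(s-1)+p+1=\ell$. In particular $\rho(x)\le p-2$ for $x\in J$.

Also, $\Gamma$ has no path on $2p-2$ vertices. Every vertex of such a path is an end of a $p$-vertex subpath, so the path avoids $J$. It therefore alternates between $A_b$ and $A_c$, which is impossible as $p$ is even. Thus $\rho(x)\le2p-4$ for all $x$. Applying Lemma \ref{lem:EG} to $\Gamma$ and to $\Gamma[J]$ gives
$$e(b,c)=e(\Gamma)+e(\Gamma[J])\le(p-2)|A|,$$
as claimed.

It follows that $2\Phi(Y)\le(k-1)!\,(s)_k\big(t-k+2(t-s)\big)n$. On the other hand,
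$$\frac{(t)_k}{(s)_k}=\prod_{r=s+1}^t\frac r{r-k}\ge\Big(1+\frac k{t-k}\Big)^{t-s}\ge1+\frac{2(t-s)}{t-k},$$
and the last inequality is strict unless $k=2$ and $s=t-1$. Outside that case, the integer coefficient of $n$ in our bound is less than $(k-1)!\,(t)_{k+1}=t\Lambda$, as required.

Finally, let $k=2$ and $s=t-1$. If $e(b,c)=0$, then $P$ contributes at most $(t-2)n$. If $e(b,c)>0$, then every $y\in J$ has $s(y)\le t-1$. Otherwise $S(y)$ contains a $t$-vertex path of $F$ from $b$ to $c$, whose lift closes into a $C_\ell$. So for $y\in J$ we may replace $t-k$ by $t-3$ in \eqref{eq:contribution}. Since $t\ge3$, the contribution of $P$ is at most
$$(t-1)|J|+\Big(\frac{t-2}2+2\Big)|A\setminus J|\le\Big(t-\frac12\Big)n .$$
Hence $2\Phi(Y)\le\Lambda(t-\frac12)n\le(t\Lambda-1)n$, because $\Lambda=(t-1)_2\ge2$. \qed

\subsection{Proof of Lemma \ref{lem:count} for even $\ell$}\label{sec:even}

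Here $\ell=2t+2$. By lifting, $F$ has no $C_{t+1}$. In particular $s(y)\le t$ for all $y\in V'$. The base of a Berge cycle among at most $k$ of the sets $S(y)$ is a cycle of $F$ with at most $k$ vertices. By insertion, its span has at most $t$ elements. So condition (i) of Lemma \ref{lem:key} holds for the sets $S(y)$ of any $k$ vertices of $V'$.

Let $V''=\{y\in V':s(y)\ge1\}$, and let $\Gamma$ be the graph on $V''$ formed by the outer edges of the type 2 cycles. For each edge $xx'$ of $\Gamma$ there are distinct $b\in S(x)$ and $c\in S(x')$.

\begin{claim}\label{cl:Gamma}
In $\Gamma$ we have $\rho(y)\le t-s(y)$ for all $y$. Hence $2e(\Gamma)\le\sum_{y\in V''}(t-s(y))$.
\end{claim}

\begin{proof}
Suppose $x_1\cdots x_p$ is a path in $\Gamma$ with $p=t+2-s$, where $s=s(x_1)$.

If $s\ge2$, pick $c\in S(x_p)$ and lift a path of $F$ on $s-1$ vertices of $S(x_1)\setminus\{c\}$. Join each of its two ends (which coincide if $s=2$) to $c$ through a copy of $x_1\cdots x_p$. We get a cycle of length $2(s-2)+2(p+1)=\ell$.

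If $s=1$, then $p=t+1$. Two copies of a $t$-vertex path cannot join two distinct vertices of $H$, as this would give a $C_\ell$. Hence $S(x_1)=S(x_t)=\{b\}$ and $S(x_2)=S(x_{t+1})=\{c\}$ for some $b,c$, and $b\ne c$ since $x_1x_2\in E(\Gamma)$. Disjoint copies of $x_1\cdots x_{t+1}$ and $x_2\cdots x_t$ now form a $C_\ell$ with $b$ and $c$.

The second assertion follows from Lemma \ref{lem:EG}.
\end{proof}

\begin{claim}\label{cl:type2}
$f(Y,xx')\le\Lambda$ for all $Y$ and all $xx'\in E(\Gamma)$.
\end{claim}

\begin{proof}
These cycles correspond to $R$-routes, where $S_1=S(x)$, the other sets are $S(y)$ for $y\in Y$, and $R=S(x')$. We check (ii). Claim \ref{cl:Gamma} gives $s(x)\le t-1$. Suppose a Berge cycle through $S(x)$ has a span of size $t$, and some $c\in R$ is not in its base. The base has at most $k\le t-1$ elements. By insertion, $F$ has a cycle on $t-1$ vertices that avoids $c$ and has an edge $aa'$ inside $S(x)$. Delete this edge, lift the rest, and join $a$ and $a'$ to $c$ through two copies of $xx'$. We get a cycle of length $2(t-2)+6=\ell$.
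\end{proof}

\begin{claim}\label{cl:type1}
Let $Z\subseteq V''$ be a $k$-set. Then $f(Z,y,u)\le\Lambda$ for all $y\in Z$ and $u\in S(y)$. If equality holds for all of them, then $Z$ is perfect.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:key} to the sets $S(y')\setminus\{u\}$ for $y'\in Z$, with $S_1=S(y)\setminus\{u\}$ and $R=N(u)$. Deleting $u$ leaves at most $t-1$ elements in $S_1$ and in every span through $S_1$. So (ii) holds and the bound follows.

Suppose equality always holds. By the last part of Lemma \ref{lem:key}, some $y\in Z$ has $s(y)=t$. Let $y'\in Z\setminus\{y\}$ and suppose that $u\in S(y)\cap S(y')$. Take a cycle counted by $f(Z,y,u)$. Its segment from $y$ to $y'$ that avoids $u$, closed up through $u$, is a Berge cycle. By (i), $S(y')\subseteq S(y)$.

Thus each $S(y')$ that meets $S(y)$ is contained in it. Successive sets along a type 1 cycle intersect, so $S(Z)=S(y)$. Now \eqref{eq:trivial} shows that $Z$ is perfect.
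\end{proof}

Let $n''=|V''|$, and let $I''$ be the number of imperfect $k$-subsets of $V''$. The three claims give
\begin{equation}\label{eq:sum}
2(N_1+N_2)\le\Lambda\binom{n''-1}{k-1}\Big(\sum_{y\in V''}s(y)+2e(\Gamma)\Big)-I''\le kt\Lambda\binom{n''}k-I''.
\end{equation}
Since $kt\Lambda\ge1$, the right side is at most $kt\Lambda\binom nk-I\le(t)_{k+1}n^k-I$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The graph $G_{n,\ell}$ has $\frac12(t)_{k+1}(n-t)_k$ cycles of length $m$ with $k+1$ vertices in the clique and no edge outside it. It has $O(n^{k-1})$ other $m$-cycles.

Let $G$ be an extremal graph. Apply Lemmas \ref{lem:reduce} and \ref{lem:count} to the union of its $m$-cycles. They give $I=O(\delta n^k)$. If every $K_t$ has at most $M$ common neighbours, then there are at most $nM^{k-1}/k!$ perfect sets. As $\delta$ is arbitrary, $G$ has a $t$-clique $T$ whose common neighbourhood $W$ has size $n-o(n)$. Put $X=V(G)\setminus(T\cup W)$ and $r=|X|=o(n)$.

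An \emph{ear} is a path in $G-T$ whose ends can be joined to two distinct vertices of $T$. We call such a pair of vertices of $T$ an \emph{attachment} of the ear. Any two vertices of $T$ are joined in $G[T\cup W]$ by paths of all lengths $1,\dots,2t-2$, avoiding any bounded set in $W$. Therefore
\begin{equation}\label{eq:ear}
\text{no ear has }p\text{ vertices for }3\le p\le\ell-2,\text{ and if $\ell$ is odd, none has two vertices.}
\end{equation}
Recall that $m\le\ell-2$.

\paragraph{Cycles with at most one vertex in $T$.}
We claim that there are $O(r^k)$ of these. If such a cycle meets both $T$ and $W$, then one of its two arcs from the vertex in $W$ to the vertex in $T$ contains an ear on at least three vertices. This contradicts \eqref{eq:ear}. For the same reason, a cycle in $G-T$ has at most one vertex in $W$. The cycles inside $T\cup X$ that meet $X$ number $O(r^k)$, by \eqref{eq:GS}.

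For $w\in W$, let $X_w$ be the set of vertices of $X$ on $m$-cycles of $G-T$ through $w$. If $X_w$ and $X_{w'}$ meet for $w\ne w'$, there is a path from $w$ to $w'$ through $X$ with between $3$ and $2k+1$ vertices, contradicting \eqref{eq:ear}. So the sets $X_w$ are disjoint, and \eqref{eq:GS} bounds the remaining cycles by $\sum_wO(|X_w|^k)=O(r^k)$.

\paragraph{Cycles with at least two vertices in $T$.}
The segments of such a cycle outside $T$ are ears, so each has one or two vertices. Call an edge \emph{special} if it is an ear. Let $G_0$ be the graph on $V(G)$ consisting of all pairs that meet $T$, and put $\mu=(t-2)_{k-2}n^{k-1}$.

The cycles without a special edge lie in $G_0$. Each $z\in X$ misses some $a\in T$. In $G_0$, the edge $za$ lies on $(t-1)k(t-2)_{k-1}(|W|)_{k-1}$ cycles having $k+1$ vertices in $T$ and $k-1$ in $W$. This number is at least $(2-o(1))(t-1)\mu$, since $k(t-k)\ge2$. Hence the number of cycles without a special edge is at most
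\begin{equation}\label{eq:loss}
\#C_m(G_0)-(2-o(1))(t-1)\mu r .
\end{equation}

Special edges exist only for even $\ell$, so assume for the moment that $\ell=2t+2$. Two disjoint special edges cannot have different attachments. Otherwise take a Hamilton cycle of $T$ through both attachments, replace these two edges by the ears, and subdivide the other $t-2$ edges using $W$; this gives a $C_\ell$. Since $m\ne6$, each of our cycles therefore has at most one special edge.

For a special edge $xx'$, let $\sigma(xx')\le t(t-1)$ count the ordered pairs $(a,b)$ of distinct vertices of $T$ with $ax,bx'\in E(G)$. Then $xx'$ lies on at most $(1+o(1))\sigma(xx')\mu$ of our cycles. We claim that
\begin{equation}\label{eq:gain}
\sum_{xx'\text{ special}}\sigma(xx')\le t(t-1)+(t-1)r .
\end{equation}

If $xy$ and $yz$ are distinct special edges, then by \eqref{eq:ear}, $x$ and $z$ have the same unique neighbour in $T$. It follows that no special edge $xy$ meets further special edges $x'x$ and $yy'$ at both ends, as $x'xyy'$ would then be an ear on four vertices. So the special edges form a forest of stars. In a star with at least two edges, every leaf has exactly one neighbour in $T$.

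Consider the special edges having an end with exactly one neighbour in $T$. Each of them has such an end lying on no other special edge. That end is in $X$, and the edge has $\sigma\le t-1$. The remaining special edges are disjoint from all other special edges. If there are at least two of them, they have only one attachment, so each has $\sigma=2\le t-1$ and both ends in $X$. Thus all special edges but at most one have $\sigma\le t-1$ and can be assigned to distinct vertices of $X$. This proves \eqref{eq:gain}.

\paragraph{Conclusion.}
For odd $\ell$ we have $G_{n,\ell}\cong G_0$. For even $\ell$ we have $\#C_m(G_{n,\ell})=\#C_m(G_0)+(1+o(1))t(t-1)\mu$. In both cases, \eqref{eq:loss} and \eqref{eq:gain} give
$$\#C_m(G)\le\#C_m(G_{n,\ell})-(1-o(1))(t-1)\mu r+o(\mu)+O(r^k).$$
As $r=o(n)$ and $G$ is extremal, this forces $r=0$.

Now every edge inside $W$ is special, and has every pair in $T$ as an attachment. So there is no such edge if $\ell$ is odd, and at most one if $\ell$ is even. In the even case, one such edge increases the number of $m$-cycles. Hence $G\cong G_{n,\ell}$. \qed

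\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

We bound the number of routes by generating one at random, as in Knuth's estimator \cite{Kn}. Start at $S_1$. From a set, move to a uniformly chosen unused element that lies in some unused set; from the last set, move to a uniformly chosen unused element of $R$. From an element, move to a uniformly chosen unused set containing it. Stop if no move is available.

Fix a route and renumber the sets so that it reads $S_1u_1S_2u_2\cdots S_ku_k$. For $2\le j\le k$ let
$$\alpha_j=|\{i\ge j:u_{j-1}\in S_i\}| .$$
Let $B_j$ consist of the elements of $S_j\setminus\{u_1,\dots,u_{j-1}\}$ that lie in some later set (if $j<k$) or in $R$ (if $j=k$), and put $\beta_j=|B_j|$. The route is generated with probability $1/\Pi$, where
$$\Pi=\prod_{j=2}^k\alpha_j\prod_{j=1}^k\beta_j .$$
These probabilities sum to at most $1$. So it suffices to prove $\Pi\le\Lambda$, and to show that $\Pi=\Lambda$ implies the last assertion of the lemma.

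Call an interval $[i,J]\subseteq[2,k]$ \emph{closed} if $i=J$, or if the sets on some Berge cycle are exactly $S_i,\dots,S_J$. For $2\le j\le k$, let $\gamma_j$ be the maximum of $j-i+1$ over closed intervals $[i,J]$ containing $j$. The union $S_i\cup\dots\cup S_J$ contains $u_{i-1},\dots,u_{j-1}$ and $B_j$, and has at most $t$ elements. Hence
\begin{equation}\label{eq:gamma}
\gamma_2=1,\qquad\gamma_{j+1}\le\gamma_j+1,\qquad\gamma_j\le k-1,\qquad\beta_j\le t-\gamma_j .
\end{equation}

We will twice use a standard way of extending a cycle along a path $z_1z_2\cdots$. Suppose a cycle contains the edge $z_{p-1}z_p$ and no later vertex of the path, and $z_{p-1}$ is adjacent to $z_q$ for some $q>p$. Replacing that edge by $z_{p-1}z_qz_{q-1}\cdots z_p$ gives a cycle that contains the edge $z_{q-1}z_q$ and no later vertex. We call this the \emph{extension rule}.

\begin{claim}\label{cl:A}
For every integer $q\ge k$ we have $\prod_{j=2}^k\alpha_j(q-\gamma_j)\le(k-1)!\,(q-1)_{k-1}$.
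\end{claim}

\begin{proof}
Put $\kappa=k-1$, and let $s$ be the size of a largest closed interval. For $\theta\ge1$, let $n_\theta$ and $g_\theta$ count the $j\in[2,k]$ with $\alpha_j\ge\theta$ and with $\gamma_j\ge\theta$, respectively.

Say that $i>j$ is a \emph{target} of $j$ if $u_{j-1}\in S_i$. In that case $[j,i]$ is closed. So $\alpha_j\ge\theta$ implies $\gamma_{j+\theta-1}\ge\theta$. Considering also a largest closed interval, we get
\begin{equation}\label{eq:lower}
g_\theta\ge m_\theta:=\max\{n_\theta,\ s-\theta+1\}.
\end{equation}

Next we show that if $\theta\ge2$ and $n_\theta>0$, then
\begin{equation}\label{eq:upper}
n_\theta\le\max\{s-\theta+1,\ \kappa-2\theta+2\}.
\end{equation}
Call $j\in[2,k]$ good if $\alpha_j\ge\theta$, and bad otherwise. Start at the first good index $j_0$, and keep moving to a good target of the current index while one exists. The final index has at least $\theta-1$ targets, all bad; let $J$ be the last of them. By the extension rule, applied along the route, $[j_0,J]$ is closed. It contains at least $\theta-1$ bad indices.

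If it contains all the good indices, then $s\ge n_\theta+\theta-1$. Otherwise some good index exceeds $J$. The last $\theta-1$ indices of $[2,k]$ are bad, so they also exceed $J$. Then there are at least $2\theta-2$ bad indices. This proves \eqref{eq:upper}.

The sequence $m_\theta$ is non-increasing, with $m_1=\kappa$. So there are positive integers $\lambda_1,\dots,\lambda_\kappa$, exactly $m_\theta$ of which are at least $\theta$ for each $\theta$. Since $n_\theta\le m_\theta\le g_\theta$, we have
$$\prod\alpha_j\le\prod\lambda_j\qquad\text{and}\qquad\prod(q-\gamma_j)\le\prod(q-\lambda_j).$$

Let $2\le\theta\le q/2$. The number of $\lambda_j$ in $[\theta,q-\theta]$ is $m_\theta-m_{q-\theta+1}$. If it is positive, then by \eqref{eq:lower}, \eqref{eq:upper} and $s\le\kappa\le q-1$ it is at most
$$\max\{s-\theta+1,\ \kappa-2\theta+2\}-\max\{0,\ s-q+\theta\}\le\min\{\kappa-\theta+1,\ q-2\theta+1\}.$$
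The right side is the number of integers among $1,\dots,\kappa$ that lie in $[\theta,q-\theta]$. Since $x(q-x)$ is an increasing function of $\min\{x,q-x\}$, we conclude that
$$\prod\lambda_j(q-\lambda_j)\le\prod_{r=1}^\kappa r(q-r)=\kappa!\,(q-1)_\kappa .\qedhere$$
\end{proof}

With $q=t$, Claim \ref{cl:A} accounts for every factor of $\Pi$ except $\beta_1$. To absorb that factor we improve \eqref{eq:gamma} by one. Call an index $l<k$ \emph{narrow} if $\beta_l=1$, or if $\beta_l=2$ and $\beta_k=1$.

\begin{claim}\label{cl:B}
If $2\le j\le k$ and no index $l<j$ is narrow, then $\beta_j\le t-1-\gamma_j$.
\end{claim}

\begin{proof}
Suppose $\beta_j=t-\gamma_j$. Let $[i,J]$ be a closed interval attaining $\gamma_j$, and put $U=S_i\cup\dots\cup S_J$. Then
$$U=\{u_{i-1},\dots,u_{j-1}\}\cup B_j\qquad\text{and}\qquad|U|=t .$$
For each $l\in[i-1,j-1]$ choose $w_l\in B_l\setminus\{u_l\}$, with $w_l\ne u_k$ if $\beta_k=1$. This is possible because $l$ is not narrow.

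Each $w_l$ lies in $U$. For $l\ge i$ this is clear. For $l=i-1$, let $p\ge i$ be the first index with $w_l\in S_p$. If $w_l\notin U$, then $p>J$, and the span of the Berge cycle $S_{i-1}u_{i-1}\cdots S_pw_l$ contains $U\cup\{w_l\}$. This contradicts (i). Consequently $w_l\in\{u_{l+1},\dots,u_{j-1}\}\cup B_j$ for every $l\in[i-1,j-1]$.

Start with $l=i-1$. While $w_l=u_{l'}$ for some $l'<j$, replace $l$ by $l'$. The process ends with an element $w=w_l\in B_j$. Apply the extension rule along the path $S_{i-1}u_{i-1}\cdots u_{j-1}S_jw$, using the chords $S_lw_l$ met in the process. We get a Berge cycle with sets $S_{i-1},\dots,S_j$ and base $\{u_{i-1},\dots,u_{j-1},w\}$. Its span contains $U$, and so equals $U$ by (i).

If $i\ge3$, the span also contains $u_{i-2}\notin U$, a contradiction. So $i=2$, and (ii) gives $R\subseteq\{u_1,\dots,u_{j-1},w\}$. But then $B_k=\{w\}$, so $\beta_k=1$ and $w=u_k$. This contradicts the choice of $w$.
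\end{proof}

We now complete the proof. Note that $\beta_1\le t-1$. If no index is narrow, then Claim \ref{cl:B}, and Claim \ref{cl:A} with $q=t-1$, give
$$\Pi\le(t-1)\prod_{j=2}^k\alpha_j(t-1-\gamma_j)\le(t-1)(k-1)!\,(t-2)_{k-1}=\Lambda .$$

Otherwise let $l$ be the first narrow index. By \eqref{eq:gamma} and Claim \ref{cl:B},
$$\beta_j\le t-\gamma_{j+1}\quad(1\le j<l),\qquad\beta_j\le t-\gamma_j\quad(l<j<k),\qquad\beta_l\beta_k\le t-\gamma_k .$$
The last inequality uses $t-\gamma_k\ge t-k+1\ge2$. Claim \ref{cl:A} with $q=t$ now gives
$$\Pi\le\prod_{j=2}^k\alpha_j(t-\gamma_j)\le(k-1)!\,(t-1)_{k-1}\le\Lambda .$$

In either case a factor $t-1$ was used to bound $\beta_1$ or $\beta_2$. (When $k=2$ and $l=1$ it bounds $\beta_1\beta_2$, and one of these two numbers is $1$.) So $\Pi=\Lambda$ forces $\beta_1=t-1$ or $\beta_2=t-1$. That is, $|S_1|=t-1$ or $|S_2|=t$. \qed

\section{The Case $\ex(n,C_{2k+1},C_{2k+2})$}\label{sec:consec}

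\begin{proof}[Proof of Theorem \ref{thm:consec}]
We begin with the construction. Take $k$-sets $A$ and $B$ with $A\cap B=\{b\}$, and fix $a\in A\setminus\{b\}$. Split the other $n-2k+1$ vertices into two nearly equal parts. Join one part completely to $A$ and the other completely to $B$. The resulting graph is bipartite, with cut vertex $b$. Finally, add all edges from $a$ to $B\setminus\{b\}$.

An even cycle uses either none or two of the added edges. If it uses none, it stays on one side of $b$ and has length at most $2k$. If it uses two, deleting $a$ leaves a path on the side of $B$ with both ends in $B$. So again its length is at most $2k$, and the graph is $C_{2k+2}$-free.

Now count the $(2k+1)$-cycles that go from $a$ to $b$ in $2i$ steps, continue for $2(k-i)$ steps, and return to $a$ by an added edge. Their number is asymptotic to
$$\sum_{i=1}^{k-1}(k-2)_{i-1}(k-1)_{k-i}\Big(\frac n2\Big)^k=(k-1)!\sum_{i=1}^{k-1}\binom{k-2}{i-1}\Big(\frac n2\Big)^k=\frac{(k-1)!}4\,n^k .$$

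For the upper bounds we use Lemma \ref{lem:reduce} with $\ell=2k+2$, so that $t=k$. The first paragraph of Section \ref{sec:even} and Claim \ref{cl:Gamma} remain valid. Thus every set $S(y)$, and the span of every Berge cycle among $k$ such sets, has at most $k$ elements. So Lemma \ref{lem:key} applies with $k+1$ in place of $t$, and condition (ii) is automatic. It bounds each $f(Z,y,u)$ and each $f(Y,xx')$ by $(k-1)!\,k!$. Summing as in \eqref{eq:sum} gives
$$2(N_1+N_2)\le(k-1)!\,k!\binom{n-1}{k-1}kn\le k\cdot k!\,n^k .$$

Finally, let $k=2$ and $\ell=6$. Two copies of an outer edge would give a $C_6$, so $N_2=0$. A type 1 cycle has $S(y_1)=\{u_0,u_1\}$ and $S(y_2)=\{u_1,u_2\}$, so it is determined by the pair $\{y_1,y_2\}$. Form a graph on $V'$ whose edges are these pairs.

A triangle $y,y',y''$ in this graph gives three distinct, pairwise intersecting $2$-sets. They cannot form a triangle of $F$, so they are $\{b,a\}$, $\{b,a'\}$, $\{b,a''\}$, with $aa'$ and $a'a''$ edges of $G$. Then $byaa'a''y''$ is a $C_6$. So the graph is triangle-free, and Mantel's theorem gives $N_1\le n^2/4$. Letting $\delta\to0$ completes the proof.
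\end{proof}

\end{document}
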